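\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\epsilon}
\newcommand{\bd}{\bar\delta}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\X}{\mathbb{X}}

\begin{document}
\title[The inflow problem without viscosity]
{A short proof of asymptotic stability for the inflow problem of the non-viscous heat-conductive gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hou and Fan that a weak boundary layer, superposed with a $3$-rarefaction wave, is asymptotically stable for the inflow problem of a heat-conductive ideal gas without viscosity. Besides the relative entropy, the a priori estimate uses a single linear $H^1$ inequality with homogeneous Dirichlet condition. No energy identity of higher order is computed. The rarefaction wave may have any strength.
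\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gas which conducts heat but has no viscosity is governed, on the half line $x>0$, by
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+p)_x=0,\\
&\big(\rho(e+\tfrac{u^2}{2})\big)_t+\big(\rho u(e+\tfrac{u^2}{2})+pu\big)_x=\kappa\theta_{xx}.
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rho=1/v>0$, the velocity $u$ and the temperature $\theta>0$, and $\kappa>0$ is a constant. For an ideal polytropic gas the pressure, internal energy and entropy are
\[
p=\frac{R\theta}{v},\qquad e=C_v\theta,\qquad s=R\ln v+C_v\ln\theta,\qquad C_v=\frac{R}{\gamma-1},
\]
with $R>0$ and $\gamma>1$. We write $z=(v,u,\theta)$ and prescribe
\begin{equation}\label{data}
z|_{t=0}=z_0,\qquad z|_{x=0}=z_-,\qquad z|_{x=+\infty}=z_+ .
\end{equation}
The boundary state is taken in the region
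\[
\mathcal O=\big\{z:\ v>0,\ \theta>0,\ \sqrt{R\theta}<u<\sqrt{\gamma R\theta}\big\}.
\]
There both speeds $u\pm\sqrt{R\theta}$ of the first two equations are positive, which is why all three components are given at $x=0$.

For viscous gases, the stability of boundary layers and rarefaction waves in the inflow problem was proved by Matsumura--Nishihara \cite{MN01}, Huang--Li--Shi \cite{HLS} and Qin--Wang \cite{QW}; patterns containing a shock are treated in \cite{HKLO}. For the Cauchy problem of \eqref{euler} we refer to \cite{FM,FGT,GLWX}, and for the impermeable wall to \cite{Hou}. Boundary layers of general hyperbolic-parabolic systems were studied by Nguyen--Zumbrun \cite{NZ} and Nakamura--Nishibata \cite{NN}.

Hou and Fan \cite[Theorem 2.3]{HF} proved that the superposition of a weak boundary layer and a $3$-rarefaction wave is stable for \eqref{euler}--\eqref{data}. Theirs is the only proof known to us. Let $Z=(\phi,\psi,\zeta)$ be the perturbation and $\xi$ the mass coordinate. They use seven coupled energy lemmas: five for $Z,Z_\xi,Z_t,Z_{t\xi},Z_{\xi\xi}$, and two for the dissipation of $(\phi,\psi)$. The hardest is the one for $Z_{\xi\xi}$, which produces an indefinite boundary form with eight terms, as well as nonlinear terms containing $\psi_{\xi\xi\xi}$.

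We show that the four lemmas beyond the $H^1$ level can be dispensed with. Let $L$ be the linear operator obtained by evaluating the coefficients of the system at the solution. For every $W$ vanishing at $\xi=0$ we prove
\begin{equation}\label{idea}
\|W\|_E\lesssim\|W(0)\|_{H^1}+\|LW\|_F+\min\big\{[W],\|W\|_{L^2_{t,\xi}}\big\}.
\end{equation}
Here $\|W\|_E$ is the $H^1$ energy together with its dissipation, $\|\cdot\|_F$ is a norm for source terms, and $[W]$ is the quantity controlled by the entropy. We then take in turn
\[
W=Z,\qquad W=Z_t,\qquad W=Z_\xi-e^{-\xi}Z_\xi(t,0).
\]
Two observations make this work. First, the $L^2_{t,\xi}$ norms of $Z_t$ and $Z_\xi$ are part of $\|Z\|_E$, so after the first step the last term of \eqref{idea} is already known. Second, on the boundary $Z_\xi$ is a \emph{constant} vector times $\zeta_\xi$. The whole trace $Z_\xi(t,0)$ therefore has the time regularity of the parabolic component, and can be subtracted as a harmless source. The boundary form never appears, and one pointwise bound covers all the nonlinear terms.

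This reduction is our contribution; the tools are known. The relative entropy is used as in \cite{KMN,HF}, with the Poincar\'e type inequality of \cite{NK}. The multipliers behind \eqref{idea} are essentially those of \cite[Lemmas 3.2 and 3.3]{HF}, and the cross terms are a compensating function in the sense of Shizuta--Kawashima \cite{SK}. Estimating time derivatives before normal ones is classical \cite{RM}, and an $L^2$ remainder also occurs in the damping estimates of \cite{NZ}. No result of \cite{HF} is used.

Section 2 describes the waves and states the theorem. Section 3 contains the local existence and the a priori estimates.

\medskip
\noindent\emph{Notations.}
We fix a state $z_+$ with $v_+,\theta_+>0$, a compact set $\Omega_+\subset\mathcal O$ in which $z_-$ will lie, and a number $q>3$. Positive constants $c,C$ depend only on these and on $R,\gamma,\kappa$, and $a\lesssim b$ means $a\le Cb$. The norms of $L^2(\Rp)$ and $H^k(\Rp)$ are $\|\cdot\|$ and $\|\cdot\|_k$. Given $T$, we put $\Pi=(0,T)\times\Rp$ and $\|\cdot\|_\Pi=\|\cdot\|_{L^2(\Pi)}$, and abbreviate $L^r(0,T;H^k)$ and $C([0,T];H^k)$ to $L^rH^k$ and $CH^k$. Finally $\nabla=(\partial_t,\partial_\xi)$ and $e_3=(0,0,1)$.

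\section{Boundary layer, rarefaction wave and main result}

Let $m=u_-/v_-$ and $D=\partial_t+m\partial_\xi$. In the mass coordinate $\xi=\int_0^x\rho\,dx'$ the problem becomes
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&Dv-u_\xi=0,\qquad\qquad \xi>0,\ t>0,\\
&Du+p_\xi=0,\\
&D\theta+\frac{p}{C_v}u_\xi-\frac{\kappa}{C_v}\Big(\frac{\theta_\xi}{v}\Big)_\xi=0,\\
&z(t,0)=z_-,\qquad z(0,\xi)=z_0(\xi).
\end{aligned}
\right.
\end{equation}
This is the formulation of \cite{HF}, where $m$ is called $-s_-$. We denote the left sides of the three equations by $\mathcal P(z)$. The condition $z_-\in\Omega_+$ gives
\begin{equation}\label{inflow}
m^2v_--p_-\ge c,\qquad \gamma p_--m^2v_-\ge c .
\end{equation}

\subsection{The boundary layer}
A boundary layer is a smooth stationary solution $\bar z(\xi)$ with $\bar z(0)=z_-$ which tends to a state $z_m$, with $v_m,\theta_m>0$, as $\xi\to\infty$. Its strength is $\bd=|\theta_m-\theta_-|$.

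\begin{Lemma}\label{lem:bl}
If $z_-\in\Omega_+$ and $\bd$ is small, then $|\partial_\xi^n(\bar z-z_m)|\lesssim\bd e^{-c\xi}$ for $0\le n\le3$.
\end{Lemma}

\begin{proof}
Put $y=\bar v-v_m$, $b_1=m^2v_m-p_m$ and $b_2=\gamma p_m-m^2v_m$. Integrating the three equations, we obtain
\begin{gather}
\bar u=m\bar v,\qquad \bar p=p_m-m^2y,\qquad R(\theta_m-\bar\theta)=(b_1+m^2y)y,\label{bl1}\\
\kappa(b_1+2m^2y)\,y_\xi=-mC_v(v_m+y)\big(b_2-\tfrac{\gamma+1}{2}m^2y\big)y.\label{bl2}
\end{gather}
If $b_1<0$, then $b_2>0$ and the rest point $y=0$ is repelling. This forces $y\equiv0$, which contradicts \eqref{inflow}. Hence $b_1\ge0$, and
\[
b_1+m^2y(0)\ge\tfrac12\big(b_1+2m^2y(0)\big)=\tfrac12(m^2v_--p_-)\ge c .
\]
By \eqref{bl1}, $|y(0)|\lesssim\bd$. For small $\bd$ it follows from \eqref{inflow} that $b_1,b_2\ge c$. Thus $y=0$ attracts exponentially, and the derivatives are estimated from \eqref{bl2}.
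\end{proof}

Conversely, \eqref{bl1}--\eqref{bl2} with $m=u_m/v_m$ produce a boundary layer for each $z_m\in\mathcal O$ and each $\theta_-$ near $\theta_m$.

\subsection{The rarefaction wave}
Let $\lambda_3=\sqrt{\gamma p/v}$. The curve $R_3(z_+)$ is given by
\[
v\ge v_+,\qquad s=s_+,\qquad u=u_+-\int_{v_+}^v\lambda_3(v',s_+)\,dv'.
\]
It is smoothly parametrized by $\lambda_3$, and $u,\theta$ increase with this parameter. Let $z_m\in R_3(z_+)$, and put $w_m=\lambda_3(z_m)\le w_+=\lambda_3(z_+)$. Following \cite{MN86,HMS}, for $0<\eps<1$ we solve $w_t+ww_x=0$ on the line with the initial value
\[
w_0(x)=w_m+\int_0^{\eps x}\chi(y)\,dy,\qquad
\chi(y)=\frac{w_+-w_m}{\Gamma(q+1)}\max\{y,0\}^qe^{-y}.
\]
The smooth rarefaction wave $\tilde z(t,\xi)$ is the point of $R_3(z_+)$ at which $\lambda_3=w(1+t,\xi-mt)$. It solves the equations in \eqref{sys} with $\kappa=0$. Set
\[
\alpha(t)=\min\{\eps,(1+t)^{-1}\},\qquad \beta=|\nabla\tilde z|^2+|\nabla^2\tilde z|+|\nabla^3\tilde z|,
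\]
and note that $\int_0^\infty\alpha^r\,dt\le\frac{r}{r-1}\eps^{r-1}$ for $r>1$.

\begin{Lemma}\label{lem:rw}
Let $z_m\in R_3(z_+)$ be the end state of a layer as in Lemma \ref{lem:bl}. Then
\begin{enumerate}
\item $\tilde u_\xi\ge0$, and $\tilde z=z_m$ for $\xi\le mt+w_m$;
\item $\|\nabla\tilde z(t)\|_{L^\infty}+\|\tilde z_\xi(t)\|^2+\|\tilde z_{\xi\xi}(t)\|_{L^1}\lesssim\alpha(t)$;
\item $\|\beta\|_{L^\infty(\Pi)}+\|\beta\|_\Pi\lesssim\eps$ for every $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume $w_m<w_+$. On the characteristic $x=y+tw_0(y)$, with $J=1+tw_0'(y)$,
\[
w=w_0,\qquad w_x=\frac{w_0'}{J},\qquad w_{xx}=\frac{w_0''}{J^3},\qquad
w_{xxx}=\frac{w_0'''}{J^4}-\frac{3t(w_0'')^2}{J^5}.
\]
This gives (1) and $0\le w_x\lesssim\min\{\eps,t^{-1}\}$. We have $\|w_x\|_{L^1}=w_+-w_m$, and $\|w_{xx}\|_{L^1}=2\|w_x\|_{L^\infty}$ because $w_{xx}$ changes sign only once. Since $w_t=-ww_x$, (2) follows.

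For (3) we use $\beta\lesssim w_x^2+|w_{xx}|+|w_{xxx}|$. The first term is at most $C\eps^2$, and its square has integral at most $C\int\alpha^3dt\lesssim\eps^2$. Next, $|\chi'|+|\chi''|+(\chi')^2/\chi\lesssim\chi_1:=(1+y^{-2})\chi$ for $y>0$, and $t/J\le1/w_0'$. Therefore $|w_{xx}|+|w_{xxx}|\lesssim\eps^2\chi_1(\eps y)J^{-3}\lesssim\eps^2$. As $dx=J\,dy$ and $\int_0^\infty J^{-5}dt=1/(4w_0')$,
\[
\iint(w_{xx}^2+w_{xxx}^2)\,dx\,dt\lesssim\eps^2\int_0^\infty(1+y^{-2})^2\chi(y)\,dy\lesssim\eps^2.\qedhere
\]
\end{proof}

\subsection{The composite wave and the main result}
We write $z_-\in BLR_3(z_+)$ if a boundary layer joins $z_-$ to some $z_m\in R_3(z_+)$. The composite wave and the perturbation are
\[
\hat z=\bar z+\tilde z-z_m,\qquad Z=(\phi,\psi,\zeta)=z-\hat z .
\]
Let $G=\mathcal P(\hat z)$; then $G_1=0$. The difference $\mathcal P(\hat z)-\mathcal P(\tilde z)$ vanishes for $\xi\le mt+w_m$, where $\hat z=\bar z$ and $\tilde z=z_m$. Elsewhere $\hat z-\tilde z$ and its derivatives up to order three are $O(\bd e^{-c(\xi+t)})$. Since $\mathcal P(\tilde z)=-\frac{\kappa}{C_v}(\tilde\theta_\xi/\tilde v)_\xi e_3$, we obtain
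\begin{equation}\label{G}
\begin{gathered}
\|G_2\|_{L^1}\lesssim\bd e^{-ct},\qquad \|G_3\|_{L^1}\lesssim\bd e^{-ct}+\alpha(t),\\
|G|+|\nabla G|+|\nabla^2G_2|\lesssim\bd e^{-c(\xi+t)}+\beta .
\end{gathered}
\end{equation}

The solution space is
\[
\X(0,T)=\big\{Z\in CH^2:\ Z_t\in CH^1,\ Z_\xi\in L^2H^1,\ (\zeta_\xi,\zeta_t)\in L^2H^2\big\},
\]
with continuity on $[0,\infty)$ if $T=\infty$. The initial value $Z_t(0)$ is computed from the equations. We call the data \emph{compatible} if $Z(0)\in H^2\cap H_0^1$ and $Z_t(0)\in H_0^1$. This is necessary for a solution in $\X(0,T)$ to exist, because $Z(t,0)=0$.

\begin{Theorem}\label{thm}
There are positive constants $\delta_0,\eta_0$ with the following property. Suppose that $z_-\in BLR_3(z_+)\cap\Omega_+$, that $\bd+\eps\le\delta_0$, and that the data are compatible with
\[
\eta:=\|Z(0)\|_2+\|Z_t(0)\|_1\le\eta_0 .
\]
Then \eqref{sys} has a unique global solution with $Z\in\X(0,\infty)$. It satisfies $v\ge v_+/2$, $\theta\ge\theta_-/2$,
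\begin{equation}\label{main}
\sup_{t\ge0}\big(\|Z\|_2^2+\|Z_t\|_1^2\big)+\int_0^\infty\big(\|Z_\xi\|_1^2+\|(\zeta_\xi,\zeta_t)\|_2^2\big)dt
\lesssim\eta^2+\bd+\eps^{1/3},
\end{equation}
and
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{\xi\ge0}|z(t,\xi)-\hat z(t,\xi)|=0 .
\end{equation}
\end{Theorem}

\begin{Remark}
Theorem 2.3 of \cite{HF} is the case where $q>16$ and $\Omega_+\subset\mathcal O$ is a closed ball centered at $z_+$. Then $v_-<2v_+$, so the bounds $v\ge v_-/4$ and $\theta\ge\theta_-/4$ stated there hold. The bound $C(\eta+\bd+\eps^{1/8})^{1/2}$ given there for $\|Z\|_2+\|Z_t\|_1$ follows from \eqref{main}. The necessary condition $Z_t(0)|_{\xi=0}=0$ is implicit in \cite{HF}.
\end{Remark}

\begin{Remark}
The set $\Omega_+$ need not be near $z_+$, so the rarefaction wave is not assumed weak. The choice $z_m=z_-$ gives the stability of the rarefaction wave alone. The choice $z_m=z_+$ gives that of the boundary layer alone, and then $\eps$ can be sent to zero in \eqref{main}.
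\end{Remark}

\section{Stability analysis}

\subsection{The reformulated system}
Given $z$, define
\[
LW=W_t+M(z)W_\xi-\frac{\kappa}{C_vv}W_{3\xi\xi}\,e_3,\qquad
M(z)=\begin{pmatrix}m&-1&0\\-p/v&m&R/v\\0&p/C_v&m\end{pmatrix}.
\]
Subtracting $\mathcal P(\hat z)=G$ from $\mathcal P(z)=0$, we find that $Z(t,0)=0$ and
\begin{equation}\label{pert}
LZ=-G-\big(M(z)-M(\hat z)\big)\hat z_\xi
+\frac{\kappa}{C_v}\Big[\Big(\frac1v-\frac1{\hat v}\Big)\hat\theta_{\xi\xi}-\frac{v_\xi\theta_\xi}{v^2}+\frac{\hat v_\xi\hat\theta_\xi}{\hat v^2}\Big]e_3 .
\end{equation}
On bounded time intervals, $\hat z-z_+$ and its derivatives up to order three decay exponentially in $\xi$. For finite $T$, therefore, $Z\in\X(0,T)$ if and only if $z-z_+\in\X(0,T)$, and the local theory need not mention the waves. It is a routine iteration, which we include for completeness.

\begin{Proposition}[Local existence]\label{prop:loc}
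Let $z_-\in\Omega_+$, and let the data be compatible, with $\|z_0-z_+\|_2+\|z_t(0)\|_1\le K_0$ and $v_0,\theta_0\ge1/K_0$. Then \eqref{sys} has a unique solution with $z-z_+\in\X(0,T)$, for some $T=T(K_0)>0$.
\end{Proposition}

\begin{proof}
Let $U=(v,u)$ and let $M'$ be the upper left $2\times2$ block of $M$. The system reads
\[
a\theta_t-\theta_{\xi\xi}=h,\qquad U_t+M'U_\xi=-(0,R\theta_\xi/v),
\]
where $a=C_vv/\kappa$ and $h=-am\theta_\xi-R\theta u_\xi/\kappa-v_\xi\theta_\xi/v$. For $K\ge K_0$ let $\mathcal B$ be the set of $z$ with
\[
z(0)=z_0,\qquad z(t,0)=z_-,\qquad \|z-z_+\|_{L^\infty H^2}+\|z_t\|_{L^\infty H^1}\le K .
\]
It is nonempty and complete for the distance of $CH^1$. Below, $C_0$ depends on $K_0$, $C_K$ depends also on $K$, and $T$ is small in terms of $K$. Every $z\in\mathcal B$ is Lipschitz, with $\|z-z_+\|_1\le2K_0$, $v,\theta\ge1/(2K_0)$ and $\|h\|_1+\|h_t\|\le C_K$.

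\emph{Two linear problems.} Fix $z\in\mathcal B$. The problem $aY_t-Y_{\xi\xi}=f$, $Y(t,0)=0$, with $Y(0)\in H^1_0$, is uniquely solvable, and
\begin{equation}\label{heat}
\|Y\|_{CH^1\cap L^2H^2}\le C_0\big(\|Y(0)\|_1+\|f\|_\Pi\big).
\end{equation}
The estimate follows on multiplying by $Y_t$, and existence follows from the case $a=1$ by the method of continuity. The problem $V_t+M'V_\xi=f$, $V(t,0)=k(t)$, with $k(0)=V(0,0)$, is also uniquely solvable, and
\begin{equation}\label{hyp}
\|V\|_{CH^1}\le C_0\big(\|V(0)\|_1+\|k\|_{H^1(0,T)}+\|f\|_{L^2H^1}\big).
\end{equation}
On the whole line, without $k$, this is the classical theory of symmetric hyperbolic systems with Lipschitz coefficients \cite{Fr,Me}, applied to $V$ and $V_\xi$; the symmetrizer is $\operatorname{diag}(p/v,1)$. To reduce to that case, extend $f$ evenly and put $M'=M'(z_-)$ for $\xi<0$. By \eqref{inflow} both eigenvalues $\lambda=m\pm\sqrt{p_-/v_-}$ of this matrix are positive. For the corresponding left eigenvectors $l$, extend the initial value by
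\[
l\cdot V(0,-\lambda t)=l\cdot k(t)-\int_0^tl\cdot f\big(\tau,\lambda(\tau-t)\big)\,d\tau,\qquad 0\le t\le T,
\]
and further to the left by multiples of $e^{\xi}$. The $H^1(\mathbb R)$ norm of the extension is bounded by the right side of \eqref{hyp}, and the resulting solution equals $k$ at $\xi=0$. Uniqueness follows from the $L^2$ energy identity. For small $T$, a Neumann series allows us to add the terms $a_tY$ and $M'_\xi V$ to the two equations.

\emph{The iteration.} Solve $(aY)_t-Y_{\xi\xi}=h_t$ with $Y(t,0)=0$ and with the prescribed $\theta_t(0)$ as initial value. Then $\theta^*=\theta_0+\int_0^tY\,d\tau$ satisfies $a\theta_t^*-\theta^*_{\xi\xi}=h$. By \eqref{heat}, $\|Y\|_{CH^1\cap L^2H^2}\le C_0$. Since $\theta^*_{\xi\xi}=aY-h$, the function $g=-(0,R\theta_\xi^*/v)$ satisfies
\[
\|g\|_{CH^1}+\|g(\cdot,0)\|_{H^1(0,T)}\le C_0,\qquad \|g\|_{L^2H^2}\le C_K\sqrt T .
\]
Next solve $V_t+(M'V)_\xi=g_\xi$ with $V(0)=U_{0\xi}$ and with $M'V=g$ at $\xi=0$. These data agree at the corner by compatibility, and $\|V\|_{CH^1}\le C_0$. The function $U^*=U_0+\int_0^t(g-M'V)\,d\tau$ satisfies
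\[
U_\xi^*=V,\qquad U_t^*+M'U_\xi^*=g,\qquad U^*(t,0)=U_- .
\]
Thus $z^*=(U^*,\theta^*)$ has $z^*-z_+\in\X(0,T)$, and $z^*\in\mathcal B$ if $K$ is chosen large compared with $C_0$.

Let $\Delta$ denote differences for two elements of $\mathcal B$. Then $\Delta\theta^*$ solves the first linear problem with zero data and $\|f\|\le C_K\|\Delta z\|_1$. Likewise $\Delta U^*$ solves the second with zero data and $\|f\|_1\le C_K(\|\Delta z\|_1+\|\Delta\theta^*\|_2)$. Hence $\|\Delta z^*\|_{CH^1}\le C_K\sqrt T\|\Delta z\|_{CH^1}$, and the fixed point is the desired solution. Any solution in $\X$ is a fixed point for large $K$ and small $T$, which gives uniqueness.
\end{proof}

The norms in \eqref{idea} are
\begin{gather*}
\|W\|_E^2=\sup_{t\le T}\|W\|_1^2+\|(W_t,W_\xi,W_{3\xi\xi})\|_\Pi^2,\\
[W]^2=\sup_{t\le T}\|W\|^2+\|W_{3\xi}\|_\Pi^2,\qquad
\|f\|_F=\|(f,f_{1\xi},f_{2\xi})\|_\Pi .
\end{gather*}
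For a solution with $Z\in\X(0,T)$ set
\[
N=N(T)=\|Z\|_E+\|Z_t\|_E+\|Z_\xi\|_E .
\]
This is finite, since $Z_{tt}\in L^2(\Pi)$ by \eqref{pert}. It is continuous in $T$, and $N(0)\le2\eta$.

\begin{Proposition}[A priori estimates]\label{prop:ap}
There is $\nu>0$, independent of $T$, such that $N(T)+\bd+\eps\le\nu$ implies $v\ge v_+/2$, $\theta\ge\theta_-/2$ and
\[
N(T)^2\lesssim\eta^2+\bd+\eps^{1/3}.
\]
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
If $\delta_0$ and $\eta_0$ are small, then by continuity the conclusion of Proposition \ref{prop:ap} holds as long as the solution exists. On any bounded time interval Proposition \ref{prop:loc} can then be reapplied with a fixed $K_0$. So the solution is global and satisfies \eqref{main}. The function $\|Z_\xi(t)\|^2$ and its derivative are integrable on $(0,\infty)$, hence it tends to zero. Now $\|Z\|_{L^\infty}^2\le2\|Z\|\|Z_\xi\|$ gives \eqref{conv}.
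\end{proof}

\subsection{A priori estimates}
Assume from now on that $N+\bd+\eps\le\nu$, with $\nu$ small. By the Sobolev inequality, $|Z|+|\nabla Z|\lesssim N$. Hence $z$ and $\hat z$ stay within $C\nu$ of the arc of $R_3(z_+)$ between $z_m$ and $z_+$. In particular they are bounded, $v\ge v_+/2$ and $\theta\ge\theta_-/2$.

Put $\omega=|\nabla\hat z|+|\nabla^2\hat z|+|\nabla^3\hat z|$, so that $\omega\lesssim\bd e^{-c\xi}+\alpha+\beta\lesssim\bd+\eps$. Since $|Z(t,\xi)|^2\le\xi\|Z_\xi(t)\|^2$,
\begin{equation}\label{weight}
\iint_\Pi(\bd e^{-c\xi}+\omega^2)|Z|^2\lesssim\Big(\bd+\int_0^\infty\alpha^2dt+\|\beta\|_\Pi^2\Big)N^2\lesssim\bd+\eps .
\end{equation}
We begin with the entropy estimate.

\begin{Lemma}\label{lem:ent}
$[Z]^2\lesssim\eta^2+\bd+\eps^{1/3}$.
\end{Lemma}

\begin{proof}
With $\Phi(r)=r-1-\ln r$, let
\[
\mathcal E=\frac{\psi^2}{2}+R\hat\theta\,\Phi\Big(\frac{v}{\hat v}\Big)+C_v\hat\theta\,\Phi\Big(\frac{\theta}{\hat\theta}\Big)
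=\frac{\psi^2}{2}+C_v\zeta+\hat p\phi-\hat\theta(s-\hat s).
\]
It is comparable to $|Z|^2$. Let $Q=\hat\theta D\hat s=C_vD\hat\theta+\hat p\hat u_\xi$. The same expression vanishes for $\tilde z$, so $|Q|\lesssim\bd e^{-c\xi}$. From \eqref{sys} and $\theta Ds=\kappa(\theta_\xi/v)_\xi$,
\[
D\mathcal E+\big((p-\hat p)\psi\big)_\xi
=\kappa\frac{\zeta}{\theta}\Big(\frac{\theta_\xi}{v}\Big)_\xi-\psi G_2-(p-\hat p)\hat u_\xi+\phi D\hat p-(s-\hat s)D\hat\theta .
\]
Insert $C_vD\hat\theta=Q-\hat p\hat u_\xi$ and $\hat vD\hat p=(\gamma-1)Q-\gamma\hat p\hat u_\xi$, and use $Q=\kappa(\hat\theta_\xi/\hat v)_\xi+C_vG_3$. The right side becomes
\begin{multline*}
\kappa\frac{\zeta}{\theta}\Big(\frac{\theta_\xi}{v}-\frac{\hat\theta_\xi}{\hat v}\Big)_\xi-\psi G_2-C_v\frac{\zeta}{\theta}G_3\\
-\hat p\hat u_\xi\Big(\Phi\Big(\frac{p}{\hat p}\Big)+\gamma\Phi\Big(\frac{v}{\hat v}\Big)\Big)
+Q\Big((\gamma-1)\Phi\Big(\frac{v}{\hat v}\Big)-\Phi\Big(\frac{\hat\theta}{\theta}\Big)\Big).
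\end{multline*}
Because $\tilde u_\xi\ge0$, the second line is at most $C\bd e^{-c\xi}|Z|^2$. The integral of the first term is
\[
-\kappa\int_0^\infty\frac{\hat\theta\zeta_\xi-\hat\theta_\xi\zeta}{\theta^2}
\Big(\frac{\zeta_\xi}{v}-\frac{\hat\theta_\xi\phi}{v\hat v}\Big)d\xi\le-c\|\zeta_\xi\|^2+C\|\omega Z\|^2 .
\]
All boundary terms vanish, since $Z(t,0)=0$. With \eqref{G} we get
\[
\frac{d}{dt}\int_0^\infty\mathcal E\,d\xi+c\|\zeta_\xi\|^2\lesssim
\int_0^\infty(\bd e^{-c\xi}+\omega^2)|Z|^2d\xi+\bd e^{-ct}+\alpha\|\zeta\|_{L^\infty}.
\]
The last term is at most $C\alpha\|\zeta_\xi\|^{1/2}$, and Young's inequality absorbs it at the cost of $C\alpha^{4/3}$. Integrate in $t$ and use \eqref{weight}.
\end{proof}

The next lemma is linear. Of $z$ it uses only the bounds on $v$ and $\theta$, the boundary value $z_-$, and $|\nabla z|\lesssim\nu$.

\begin{Lemma}\label{lem:lin}
If $W\in CH_0^1$ and $\|W\|_E+\|LW\|_F<\infty$, then
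\[
\|W\|_E\lesssim\|W(0)\|_1+\|LW\|_F+\min\big\{[W],\|W\|_\Pi\big\}.
\]
\end{Lemma}

\begin{proof}
Put $f=LW$ and
\[
\mathcal R=\|W(0)\|_1^2+\|f\|_F^2+\big(\|f\|_F+[W]\big)\|W\|_E+\nu\|W\|_E^2 .
\]

\emph{Step 1.} Let $S=\operatorname{diag}(p/v,1,C_v/\theta)$. The matrix $A=SM$ is symmetric. Its upper left block $\left(\begin{smallmatrix}mp/v&-p/v\\-p/v&m\end{smallmatrix}\right)$ is positive definite at $z_-$ by \eqref{inflow}, so
\begin{equation}\label{pos}
A(z_-)y\cdot y\ge c|y|^2-Cy_3^2\qquad(y\in\mathbb R^3).
\end{equation}
Suppose first that $W$ is smooth. Multiplying $LW=f$ by $-SW_{\xi\xi}$ and using $W_t(t,0)=0$, we obtain
\begin{multline*}
\frac12\frac{d}{dt}\int SW_\xi\cdot W_\xi+\frac12(AW_\xi\cdot W_\xi)(t,0)+\int\frac{\kappa}{v\theta}W_{3\xi\xi}^2\\
=\int\Big(\frac12(S_t-A_\xi)W_\xi-S_\xi W_t\Big)\cdot W_\xi-\int Sf\cdot W_{\xi\xi}.
\end{multline*}
After integration by parts in its first two components, the last integral is bounded by
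\[
C\|(f_1,f_2)\|_1\big(\|W_\xi\|+|W_\xi(t,0)|\big)+C\|f_3\|\|W_{3\xi\xi}\|.
\]
We absorb $|W_\xi(t,0)|$ by \eqref{pos}, and use $W_{3\xi}(t,0)^2\le2\|W_{3\xi}\|\|W_{3\xi\xi}\|$. This yields
\begin{equation}\label{step1}
\sup_{t\le T}\|W_\xi\|^2+\|W_{3\xi\xi}\|_\Pi^2\lesssim\mathcal R .
\end{equation}

For general $W$, multiply instead by $-SV_{\xi\xi}$, where $V-\sigma V_{\xi\xi}=W$, $V(t,0)=0$ and $\sigma>0$. The map $W\mapsto V$ has norm at most one in $L^2$, $H_0^1$ and $H^2\cap H_0^1$, and tends strongly to the identity as $\sigma\to0$. In the first order terms substitute $W=V-\sigma V_{\xi\xi}$. The part with $V$ and the source are treated as above. Since $V_{\xi\xi}(t,0)=0$, the remaining part is
\[
\frac{\sigma}{2}\frac{d}{dt}\int SV_{\xi\xi}\cdot V_{\xi\xi}-\frac{\sigma}{2}\int(S_t+A_\xi)V_{\xi\xi}\cdot V_{\xi\xi}.
\]
Its time integral vanishes in the limit, because $\sigma\|V_{\xi\xi}\|^2=\int(W_\xi-V_\xi)\cdot V_\xi\to0$ boundedly. The heat conduction term converges as well, so \eqref{step1} holds.

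\emph{Step 2.} Integration by parts, justified by the same approximation, gives
\[
\iint_\Pi\big(DW_i\,W_{j\xi}-DW_j\,W_{i\xi}\big)=\int W_iW_{j\xi}\,d\xi\,\Big|_{t=0}^{t=T}.
\]
The right side is at most $2[W]\|W\|_E$ in absolute value. The equation $LW=f$ says
\begin{gather*}
DW_1=W_{2\xi}+f_1,\qquad DW_2=\frac pvW_{1\xi}-\frac RvW_{3\xi}+f_2,\\
DW_3=-\frac{p}{C_v}W_{2\xi}+\frac{\kappa}{C_vv}W_{3\xi\xi}+f_3 .
\end{gather*}
Every product containing $W_{3\xi}$ or $f$ has integral $O(\mathcal R)$. So the choices $(i,j)=(3,2)$ and $(2,1)$ give, respectively,
\[
\|W_{2\xi}\|_\Pi^2\lesssim\|W_{3\xi\xi}\|_\Pi^2+\mathcal R,\qquad
\|W_{1\xi}\|_\Pi^2\lesssim\|W_{2\xi}\|_\Pi^2+\mathcal R .
\]
Combine these with \eqref{step1} and $[W]^2\le\mathcal R$, and read off $W_t$ from the equation. We get $\|W\|_E^2\lesssim\mathcal R$, which for small $\nu$ is the assertion with $[W]$. Finally,
\[
[W]^2\le\|W(0)\|^2+2\|W\|_\Pi\|W_t\|_\Pi+\|W_3\|_\Pi\|W_{3\xi\xi}\|_\Pi
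\le\|W(0)\|^2+3\|W\|_\Pi\|W\|_E ,
\]
and Young's inequality gives the assertion with $\|W\|_\Pi$.
\end{proof}

The source terms require only the Leibniz rule.

\begin{Lemma}\label{lem:src}
$\|LZ\|_F^2+\|LZ_t\|_F^2+\|LZ_\xi\|_F^2\lesssim\bd+\eps+N^4$.
\end{Lemma}

\begin{proof}
By \eqref{pert} and the mean value theorem, the first two components of $LZ+G$ are sums of products of the type $Z\hat z_\xi$. The third is a sum of products of the types
\[
Z\hat z_\xi,\qquad Z\hat z_{\xi\xi},\qquad Z\hat z_\xi\hat z_\xi,\qquad Z_\xi\hat z_\xi,\qquad Z_\xi Z_\xi .
\]
The coefficients are smooth functions of $(z,\hat z)$. For $\partial=\partial_t$ or $\partial_\xi$,
\[
L\partial Z=\partial(LZ)-(\partial M)Z_\xi+\frac{\kappa}{C_v}\,\partial\Big(\frac1v\Big)\zeta_{\xi\xi}\,e_3 .
\]
The norm $\|\cdot\|_F$ puts one more $\xi$-derivative on the first two components only. By \eqref{G} and Lemma \ref{lem:rw}, the terms coming from $G$ have norm $O(\bd+\eps)$.

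Every other term is a bounded function times a product of at least two factors among $Z$, $\nabla Z$, $\nabla Z_\xi$ and $\nabla^j\hat z$, $1\le j\le3$. At least one factor involves $Z$, at most one is $\nabla Z_\xi$, and an undifferentiated $Z$ is always accompanied by a derivative of $\hat z$. Such a term is bounded by a constant times
\[
\omega|Z|+(\omega+|\nabla Z|)\big(|\nabla Z|+|\nabla Z_\xi|\big).
\]
Now use \eqref{weight}, $\omega+|\nabla Z|\lesssim\bd+\eps+N$ and $\|(\nabla Z,\nabla Z_\xi)\|_\Pi\le N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ap}]
Let $B^2=\eta^2+\bd+\eps^{1/3}+N^4$. We apply Lemma \ref{lem:lin} three times, bounding the sources by Lemma \ref{lem:src}. For $W=Z$, Lemma \ref{lem:ent} gives $\|Z\|_E\lesssim B$. In particular $\|(Z_t,Z_\xi)\|_\Pi\lesssim B$. Since $Z_t(t,0)=0$, the choice $W=Z_t$ then gives $\|Z_t\|_E\lesssim B$.

At $\xi=0$ we have $Z=Z_t=G=0$, so the first two equations of \eqref{pert} reduce to
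\[
m\phi_\xi=\psi_\xi,\qquad m\psi_\xi-\frac{p_-}{v_-}\phi_\xi+\frac{R}{v_-}\zeta_\xi=0 .
\]
By \eqref{inflow} they can be solved:
\begin{equation}\label{trace}
Z_\xi(t,0)=\zeta_\xi(t,0)\,(b,mb,1),\qquad b=-\frac{R}{m^2v_--p_-}.
\end{equation}
The trace inequality for $\zeta_\xi$ and $\zeta_{t\xi}$ now shows that
\[
\|Z_\xi(\cdot,0)\|_{H^1(0,T)}\lesssim\|(\zeta_\xi,\zeta_{t\xi})\|_{L^2H^1}\le\|Z\|_E+\|Z_t\|_E\lesssim B .
\]
As $|Z_\xi(0,0)|\lesssim\eta$, also $\sup_t|Z_\xi(t,0)|\lesssim B$. Therefore $\ell=e^{-\xi}Z_\xi(t,0)$ satisfies
\[
\|\ell\|_E+\|\ell\|_\Pi+\|L\ell\|_F\lesssim B .
\]
The function $W=Z_\xi-\ell$ vanishes at $\xi=0$, so Lemma \ref{lem:lin} gives $\|Z_\xi\|_E\le\|W\|_E+\|\ell\|_E\lesssim B$. Altogether
\[
N^2\lesssim\eta^2+\bd+\eps^{1/3}+N^4,
\]
and the last term is absorbed because $N\le\nu$.
\end{proof}

\end{document}
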